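# Low-mode regularity criteria without smallness, and the $L^\infty_tL^3_x$ endpoint, for the Beris–Edwards system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dai's regularity criterion for the co-rotational Q-tensor system in $\mathbb R^3$ imposes a Beale–Kato–Majda condition on the low modes of the velocity. The remaining modes are, by definition, small in a critical norm. We show that they need only be bounded. In particular, $u\in L^\infty_tL^3_x+L^2_tL^\infty_x$ prevents blow-up, with no assumption on $Q$. This appears to be new even for the Navier–Stokes equations. We also show that $Q$ must vanish at a Type I singularity, and we extend Dai's criterion to every value of the alignment parameter $\xi$ in the physical regime.

## 1. Introduction

We consider, on $\mathbb R^3$,
$$
\begin{aligned}
&\partial_tu+u\cdot\nabla u+\nabla p=\nu\Delta u+\operatorname{div}\big(\sigma_Q(H)-\nabla Q\odot\nabla Q\big),\qquad \operatorname{div}u=0,\\
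&\partial_tQ+u\cdot\nabla Q-S_Q(\nabla u)=\mu H,\qquad H=\Delta Q-f(Q).
\end{aligned}\tag{1.1}
$$
Here $Q$ is symmetric and traceless, $(\nabla u)_{ij}=\partial_ju_i$, and $(\nabla Q\odot\nabla Q)_{ij}=\partial_iQ:\partial_jQ$. Put $\hat Q=Q+I/3$, and let $D$ and $\Omega$ be the symmetric and antisymmetric parts of $\nabla u$. Then
$$
\begin{aligned}
S_Q(\nabla u)&=(\xi D+\Omega)\hat Q+\hat Q(\xi D-\Omega)-2\xi\hat Q\,(Q:\nabla u),\\
\sigma_Q(H)&=QH-HQ-\xi(\hat QH+H\hat Q)+2\xi\hat Q\,(Q:H),\\
f(Q)&=aQ-b\big(Q^2-\tfrac13|Q|^2I\big)+c|Q|^2Q,
\end{aligned}
$$
where $\nu,\mu,c>0$ and $a,b,\xi\in\mathbb R$. After renaming $a,b,c$, the co-rotational case $\xi=0$ is the system of [D].

A *smooth solution on $[0,T)$*, $T<\infty$, is one with $(u,Q)\in C([0,T);H^m)$ for all $m$. It is *regular up to $T$* if all these norms stay bounded. Otherwise it *blows up*. As in the proof in [D], all criteria below concern solutions that are smooth before $T$. For $\xi=0$, the maximum principle gives $|Q|\le K$, where $K$ depends only on $\|Q(0)\|_\infty,a,b,c$; see [DHW, Lemma 4.1].

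We write $\lambda_q=2^q$, and $u_q=\Delta_qu$, $q\in\mathbb Z$, for the Littlewood–Paley blocks. Besov spaces are inhomogeneous.

### Known results

Let $\xi=0$ and $2\le r<6$. Dai [D] defines $J(t)$ as the least $J\ge0$ such that
$$
\lambda_q^{-1+3/r}\|u_q(t)\|_r<c_r\min\{\nu,\mu\}\quad\text{for all }q>J, \tag{1.2}
$$
where $c_r$ is small. Her theorems give regularity if $\int_0^T\|\nabla u_{\le J(t)}\|_{B^0_{\infty,\infty}}dt<\infty$, or more generally if
$$
\limsup_{q\to\infty}\int_{T/2}^T1_{q\le J(t)}\,\lambda_q\|u_q\|_\infty\,dt\le\gamma \tag{1.3}
$$
with $\gamma$ small. They imply the Beale–Kato–Majda (BKM) criterion, and the Prodi–Serrin criterion $u\in L^s_tL^r_x$, $2/s+3/r=1$, for $3<r<6$. The cases $r\ge6$ and $\xi\ne0$ are left open there.

Other criteria for $\xi=0$ are in [FO, GR], and partial regularity is proved in [DHW]. For $\xi\neq0$, Yang and Zhou [YZ] prove weak–strong uniqueness under the subcritical condition $\nabla u,\Delta Q\in L^s_tL^r_x$, $2/s+3/r=3/2$, $2\le r\le6$. I know of no $L^\infty_tL^3_x$ criterion for (1.1), and of no scale-invariant velocity criterion for $\xi\ne0$.

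For the Navier–Stokes equations ($Q=0$, $\xi=0$) there are two separate families of criteria.

- The low-mode criteria of Cheskidov–Shvydkoy [CS] and Cheskidov–Dai [CD] require the high modes to be small.
- The endpoint criteria of Escauriaza–Seregin–Šverák [ESS] and Gallagher–Koch–Planchon [GKP] require the whole velocity to be bounded in $L^3$ or in a non-endpoint critical Besov space.

Miller [Mi] proved criteria in non-endpoint sum spaces. He left open the endpoints $u\in L^\infty_tL^3_x+L^2_tL^\infty_x$ and $\operatorname{curl}u\in L^\infty_tL^{3/2}_x+L^1_tL^\infty_x$, except when the first summand is small.

### New results

Fix $3\le r<\infty$. Define the local Reynolds number of the $q$-th shell, and its scale-invariant excess over a level $h$, by
$$
\Theta_q(x,t)=\frac{|u_q(x,t)|}{\nu\lambda_q},\qquad \mathcal N_q(t;h)=\lambda_q^3\int_{\mathbb R^3}\big(\Theta_q(x,t)-h\big)_+^r\,dx .
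$$

**Theorem 1.** *Let $\xi=0$ and let $A\ge0$ be arbitrary. There are $\delta=\delta(A,r)>0$ and $\gamma=\gamma(A,r,K,\nu,\mu)>0$ with the following property. Let $(u,Q)$ be a smooth solution on $[0,T)$ with $|Q|\le K$. Suppose there are measurable functions $h_q(t)\ge0$ such that*
$$
\sum_{q\ge0}\mathcal N_q\big(t;\delta+h_q(t)\big)\le A\quad\text{for a.e. }t\in(T/2,T), \tag{H1}
$$
$$
\limsup_{q\to\infty}\ \nu\lambda_q^2\int_{T/2}^Th_q(t)\,dt\le\gamma. \tag{H2}
$$
*Then the solution is regular up to $T$.*

**Corollary 2.** *Let $\xi=0$. Each of the following implies regularity up to $T$.*

(a) *Condition (1.3), where $J(t)$ is the least $J\ge0$ with $\sum_{q>J}\mathcal N_q(t;\delta)\le A$.*

(b) *$u=w+v^1+\dots+v^n$, where $w\in L^\infty_tB^{-1+3/r}_{r,r}$ and $v^i\in L^{s_i}_tB^{-1+2/s_i}_{\infty,\infty}$ with $1\le s_i<\infty$.*

By Bernstein's inequality, the case $A=0$ of (a) contains both theorems of [D]. It allows every exponent in $[2,\infty]$ in (1.2), with an absolute threshold constant. For $A>0$, the embedding $L^3\subset B^0_{3,3}$ shows that (1.2) may be replaced by $\|u_{\ge J}(t)\|_3\le A'$, with $A'$ **arbitrarily large**.

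Part (b) contains the $L^\infty_tL^3_x$ criterion, its extension to all non-endpoint critical Besov spaces, the full Prodi–Serrin range and BKM. It also contains Miller's two endpoint sum spaces.

*Proof of Corollary 2.* For (a), take $h_q=1_{q\le J(t)}\|\Theta_q\|_\infty$.

For (b), choose $A$ with $\sum_{q\ge0}\lambda_q^{3-r}\|w_q/\nu\|_r^r\le A$ for a.e. $t$. The inequality $y\le\delta/n+(n/\delta)^{s-1}y^s$ gives
$$\sum_i\frac{\|v_q^i\|_\infty}{\nu\lambda_q}\le\delta+\lambda_q^{-2}g(t)$$
for some $g\in L^1(0,T)$ independent of $q$. So (H1) holds with $h_q=\min\{\lambda_q^{-2}g,(\|\Theta_q\|_\infty-\delta)_+\}$. For each $t<T$ we have $h_q(t)=0$ for large $q$. Dominated convergence gives (H2). ∎

The next result covers the largest critical space.

**Theorem 3.** *Let $\xi=0$. If a smooth solution blows up at $T$ and $u\in L^\infty(0,T;B^{-1}_{\infty,\infty})$, then there is a point $x_0$ such that $Q(x,t)\to0$ as $(x,t)\to(x_0,T)$. This holds at every concentration point, in the sense of Section 3.*

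Finally we treat general $\xi$.

**Theorem 4.** *Let $\xi\in\mathbb R$ and let $(u,Q)$ be a smooth solution on $[0,T)$.*

(a) *There are $\delta_1,\gamma_1>0$, depending only on $K,\xi,\nu,\mu$, such that if $|Q|\le K$ and the solution blows up at $T$, then*
$$
\liminf_{N\to\infty}\frac1N\int_0^T\Big(\sum_{q=0}^Ng_q^2\Big)^{1/2}dt\ge\gamma_1,\qquad g_q:=\big(\lambda_q\|u_q\|_\infty-\delta_1\lambda_q^2\big)_+ .
$$

(b) *Suppose $3a-b+2c\ge0$ and $6a+b+c\ge0$. If the eigenvalues of $Q(0)$ lie in the physical range $[-\frac13,\frac23]$, they stay there. Hence (a) applies with $K=\sqrt{2/3}$.*

The inequalities in (b) say that $2cs^2-bs+3a\ge0$ at $s=1$ and $s=-\frac12$. The real roots of this polynomial give the critical points $s(e\otimes e-I/3)$, $|e|=1$, of the bulk potential. So the inequalities hold whenever these critical points are physical. The non-preservation result of [WXZ] concerns a different interval.

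Under (b), the criterion (1.2)–(1.3) therefore holds for every $\xi$ and every exponent in $[2,\infty]$, with constants depending on $\xi,\nu,\mu$. Indeed, $g_q(t)=0$ for $q>J(t)$ when $c_r$ is small. The criteria $u\in L^s_tB^{-1+2/s}_{\infty,\infty}$, $1\le s<\infty$, which include BKM and Prodi–Serrin for $3<r\le\infty$, also hold. They follow by dominated convergence from $g_q\le\delta_1^{1-s}\|u\|^s_{B^{-1+2/s}_{\infty,\infty}}$.

For $\xi\ne0$ we do not claim the $L^\infty_tL^3_x$ endpoint, or any result for unbounded $Q$.

### Method

There are two obstacles to Theorem 1. First, (1.1) is coupled at top order, so the backward uniqueness theorem of [ESS] does not apply to it. We show that $\nabla Q$ vanishes in Type I blow-up limits, which therefore solve the Navier–Stokes equations (Section 4). Second, (H1) gives no bound at fixed times. We obtain one by a bootstrap in frames that move with the large scales (Section 6).

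Large constants $C$ and small constants $\kappa$ depend only on $K,\xi,\nu,\mu$ and the bounds assumed in the statement at hand. Constants $C'$ may depend on the solution. Throughout, $V=(u,\nabla Q)$.

## 2. Proof of Theorem 4

**Part (b).** Since $\operatorname{tr}\hat Q=1$, it suffices to show that $\hat Q\ge0$. Let
$$m(t)=\sup_{x,\ |e|=1}\big(-e\cdot\hat Q(x,t)e\big)_+ .$$
This function is locally Lipschitz, and $m(0)=0$.

If $m(t)>0$, the supremum is attained at some $(x,e)$, because $Q\to0$ at infinity. At that point $\hat Qe=-me$, $\nabla(e\cdot Qe)=0$ and $\Delta(e\cdot Qe)\ge0$. Each term of $S_Q$ has $\hat Q$ as a left or right factor. So $|e\cdot S_Q(\nabla u)e|\le C'm$ on compact time intervals.

The matrix $\tilde Q=Q/(1+3m)$ is physical, and $\tilde Qe=-e/3$. Hence $|\tilde Q|^2\in[\frac16,\frac23]$, and our two inequalities give
$$
-9\,e\cdot f(\tilde Q)e=3a+b+3(c-b)|\tilde Q|^2\ge0 .
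$$
Also $|f(Q)-f(\tilde Q)|\le C'm$. The equation now gives $m'\le C'm$ a.e., so $m\equiv0$.

**Part (a).** For traceless $G$ and symmetric traceless $H$, direct computation gives
$$
S_Q(G):H+\sigma_Q(H):G=0. \tag{2.1}
$$
Test (1.1) with $u$ and $Q-\Delta Q$. Using (2.1), $|f(Q)|\le C'|Q|$ and Grönwall's inequality, we get
$$
Q\in L^\infty(0,T;L^2),\qquad V\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1). \tag{2.2}
$$

Put $Y=\|\nabla V\|_2^2$ and $Z=\|\nabla^2V\|_2^2$. Apply $\partial_k$ to (1.1), and test with $\partial_ku$ and $-\Delta\partial_kQ$. The top-order coupling terms cancel by (2.1). The terms containing $f$ are at most $C'Z^{1/2}$. After integration by parts, the other nonlinear terms are the integrals of
$$
-(\partial_ku\cdot\nabla u)\cdot\partial_ku,\qquad (\partial_ku\cdot\nabla Q):\Delta\partial_kQ-(\partial_ju\cdot\nabla\partial_kQ):\partial_j\partial_kQ,
$$
$$
-(\partial_kS_Q)(\nabla u):\Delta\partial_kQ,\qquad \partial_k\big[(\partial_k\sigma_Q)(\Delta Q)-\partial_k(\nabla Q\odot\nabla Q)\big]:\nabla u .
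$$
In $\partial_kS_Q$ and $\partial_k\sigma_Q$ the derivative falls on the coefficients. All these expressions are bounded by
$$
C|\nabla u|\big(|\nabla u|^2+|\nabla^2Q|^2+|\nabla Q|^2|\nabla^2Q|+|\nabla Q||\nabla^3Q|\big).
$$
The Gagliardo–Nirenberg inequalities give $\|\nabla Q\|_6\le CK^{2/3}Z^{1/6}$ and $\|\nabla^2Q\|_3\le CK^{1/3}Z^{1/3}$. By the Hölder and Young inequalities,
$$
Y'+\kappa Z\le C\|\nabla u\|_3^3+C'. \tag{2.3}
$$

*If $Y$ is bounded, the solution is regular.* Since $\|\nabla u\|_3^3\le CY^{3/4}Z^{3/4}$, (2.3) gives $Z\in L^1(0,T)$. So $V\in L^2_tL^\infty_x$. Repeat the energy estimate with derivatives of order $m$. The top-order terms cancel again, and the standard tame product estimates give
$$\frac d{dt}\|V\|_{H^m}^2\le C'(1+\|V\|_\infty^2)(1+\|V\|_{H^m}^2).$$
Thus all norms stay bounded.

To estimate $\|\nabla u\|_3$, split $\lambda_q|u_q|=y_q+z_q$ with $z_q=\min\{\lambda_q|u_q|,\delta_1\lambda_q^2\}$. Then $0\le y_q\le g_q$, so
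$$\int\Big(\sum_qy_q^2\Big)^{3/2}\le C\Big(\sum_qg_q^2\Big)^{1/2}Y.$$
For every $\lambda>0$ we have, pointwise,
$$\sum_qz_q^2\le C\delta_1^2\lambda^4+\lambda^{-2}\sum_q\lambda_q^4|u_q|^2 .$$
Optimizing in $\lambda$ gives $\int(\sum_q z_q^2)^{3/2}\le C\delta_1Z$. By the Littlewood–Paley inequality,
$$
\|\nabla u\|_3^3\le C\Big(\sum_qg_q^2\Big)^{1/2}Y+C\delta_1Z .
$$
Fix $\delta_1$ so small that the last term is absorbed in (2.3). By (2.2), $\sum_{q<0}g_q\le C'$.

Suppose the solution blows up. For large $N$, let $t_N$ be the first time at which $Y=\kappa\delta_1^2\lambda_N$. Bernstein's inequality gives $\lambda_q\|u_q\|_\infty\le C\lambda_q^{3/2}Y^{1/2}$. So, if $\kappa$ is small, $g_q=0$ on $[0,t_N]$ for all $q>N$. Integrating (2.3) gives
$$
N\log2\le C'+C\int_0^T\Big(\sum_{q=0}^Ng_q^2\Big)^{1/2}dt.\qquad ∎
$$

## 3. Local estimates

From now on $\xi=0$. For $z=(x,t)$ let $P_\rho(z)=B_\rho(x)\times(t-\rho^2,t)$ and
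$$
E(z,\rho)=\frac1\rho\sup_{t-\rho^2<s<t}\int_{B_\rho(x)}|V(s)|^2+\frac1\rho\iint_{P_\rho(z)}|\nabla V|^2 .
$$
We omit $z$ when $z=0$. Recall that $\|V\|^2_{L^{10/3}(P_1)}\le CE(1)$. Put
$$\|u\|_{*,R}=\sup_{-R^2<t<0}\|u(t)\|_{H^{-1}(B_R)},$$
where $H_0^1$ carries the gradient norm.

A *local solution* is a smooth solution on $\mathbb R^3\times[-1,0)$, with no condition at infinity, of
$$
\begin{aligned}
&\partial_tu+\nabla p=\operatorname{div}\Sigma,\qquad \operatorname{div}u=0,\\
&\Sigma=\nu\nabla u-u\otimes u-\nabla Q\odot\nabla Q+[Q,\Delta Q],\\
&\partial_tQ+u\cdot\nabla Q=\mu\Delta Q+[\Omega,Q]+F,\qquad |Q|\le K,\quad |F|\le1 .
\end{aligned}\tag{3.1}
$$
The equations are invariant under the rescaling
$$(u,p,Q,F)\mapsto(\rho u,\rho^2p,Q,\rho^2F)(x_0+\rho x,t_0+\rho^2t).$$
A smooth solution of (1.1), with $F=-\mu f(Q)$, becomes a local solution for small $\rho$.

We use the standard *iteration lemma* [G, Ch. V]. If $\psi\ge0$ is bounded and $\psi(\rho)\le\frac12\psi(R)+X(R-\rho)^{-n}$ for $\rho_0\le\rho<R\le\rho_1$, then $\psi(\rho_0)\le C_nX(\rho_1-\rho_0)^{-n}$. To ensure finiteness in the next two lemmas, first cut all cylinders off at $t=-\tau$, and then let $\tau\to0$.

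The first lemma removes the pressure, in the spirit of Wolf [W] and Kwon [Kw].

**Lemma 3.1.** *There is an absolute $n\geq1$ such that, for local solutions and $\frac12\le\rho<R\le1$,*
$$
E(\rho)\le\tfrac18E(R)+\frac C{(R-\rho)^n}\Big(\iint_{P_R}(|V|^2+|V|^3)+\|u\|_{*,R}^2+\|F\|_\infty^2\Big). \tag{3.2}
$$
*Consequently, for $0<\theta\le\frac12$ and $W=\theta^{-2/3}\|V\|_{L^3(P_{2\theta})}$,*
$$
E(\theta)\le C\big(W^2+W^3+\theta^{-3}\|u\|_{*,2\theta}^2+\theta^4\|F\|_\infty^2\big). \tag{3.3}
$$

*Proof.* Multiply the velocity equation by $u$, and the gradient of the $Q$-equation by $\nabla Q$. By (2.1),
$$
\begin{aligned}
\partial_t\tfrac{|V|^2}2+\nu|\nabla u|^2+\mu|\nabla^2Q|^2&+\operatorname{div}\Big(\big(\tfrac{|u|^2}2+p\big)u-\nu\nabla\tfrac{|u|^2}2\Big)\\
&=\operatorname{div}\big([Q,\Delta Q]^Tu+\Psi\big)-F:\Delta Q,
\end{aligned}\tag{3.4}
$$
where
$$\Psi=-(\nabla Q\odot\nabla Q)u-\tfrac12|\nabla Q|^2u+\nabla Q:([\Omega,Q]+F)+\tfrac\mu2\nabla|\nabla Q|^2.$$
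In particular, $|\Psi|\le C|\nabla Q|(|V|^2+|\nabla V|+|F|)$.

Let $\eta\in C_c^\infty(B_R)$ be a standard cutoff equal to $1$ on $B_\rho$, and let $\Gamma=(-\Delta)^{-1}$. The operator
$$\mathcal Au=\operatorname{curl}\big(\eta\,\Gamma(\eta\operatorname{curl}u)\big)$$
is symmetric. The field $\mathcal Au$ is divergence free and supported in $B_R$. For divergence-free $u$ we have $\mathcal Au=\eta^2u+\mathcal Bu$, where
$$
\mathcal Bu=\eta\nabla\Gamma(u\cdot\nabla\eta)-\eta\operatorname{curl}\Gamma(\nabla\eta\times u)+\nabla\eta\times\big(\operatorname{curl}\Gamma(\eta u)-\Gamma(\nabla\eta\times u)\big).
$$
By the Calderón–Zygmund theorem, $\|\nabla\mathcal Bu\|_s\le C(R-\rho)^{-3}\|u\|_{L^s(B_R)}$ for $s=2,3$. Moreover $\mathcal B$ is symmetric on divergence-free fields, and $\operatorname{div}\mathcal Bu=-u\cdot\nabla\eta^2$. Therefore
$$
\int p\,u\cdot\nabla\eta^2=\int\nabla p\cdot\mathcal Bu=-\frac12\frac d{dt}\int u\cdot\mathcal Bu-\int\Sigma:\nabla\mathcal Bu. \tag{3.5}
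$$

Integrate (3.4) against $\chi(t)\eta^2$ up to an arbitrary time, where $\chi$ increases from $0$ at $-R^2$ to $1$ at $-\rho^2$. Insert (3.5), and use $|\Sigma|\le C(|\nabla V|+|V|^2)$. Up to a factor $C(R-\rho)^{-3}$, all error terms are bounded by
$$
\iint_{P_R}(|V|^2+|V|^3)+E(R)^{1/2}\big(\|V\|_{L^2(P_R)}+\|u\|_{*,R}+\|F\|_\infty\big).
$$
Young's inequality gives (3.2). The iteration lemma and rescaling give (3.3). ∎

Fix a radial mollifier $\phi_\ell$ supported in $B_\ell$. Since $\|\phi_\ell*w_q\|_\infty\le C\min\{1,(\ell\lambda_q)^{-2}\}\|w_q\|_\infty$, we have
$$
w=\sum_q w_q,\quad\|w_q\|_\infty\le L\lambda_q\quad\Longrightarrow\quad|\phi_\ell*w|\le CL/\ell. \tag{3.6}
$$
For the Navier–Stokes equations, a global form of the next lemma is due to Seregin and Zhou [SZ].

**Lemma 3.2.** *If a local solution satisfies $|\phi_\ell*u|\le L/\ell$ on $P_1$ for all $0<\ell\le1$, then $E(\frac12)\le C(L,K,\nu,\mu)$. The same holds for suitable weak solutions of the Navier–Stokes equations, with a constant $C(L,\nu)$.*

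*Proof.* Since $|Q|\le K$, we have $|\phi_\ell*V|\le C/\ell$. Let $\frac12\le\rho<R<R'\le1$, with $R-\rho=R'-R=d$. Let $\mathcal M$ be the spatial maximal function of $1_{B_{R'}}|\nabla V|$. On $P_R$, for $\ell\le d$,
$$|V|\le C/\ell+C\ell\mathcal M .$$
Choose $\ell=\min\{d,\mathcal M^{-1/2}\}$ at each point. The maximal theorem gives
$$\iint_{P_R}|V|^4\le C\big(E(R')+d^{-4}\big).$$
Next, split a test function $\varphi$ as $\phi_\ell*\varphi+(\varphi-\phi_\ell*\varphi)$. This gives, for $\ell\le d$,
$$\|u\|_{*,R}^2\le C\ell^{-2}+C\ell^2E(R').$$
Take $\ell=\kappa d^n$ here, and insert both bounds in (3.2). The quadratic and cubic integrals grow at most like $E(R')^{3/4}$. So Young's inequality yields $E(\rho)\le\frac12E(R')+Cd^{-n'}$ for some $n'$, and the iteration lemma applies.

For suitable weak solutions, the local energy inequality replaces (3.4). Identity (3.5) follows by mollifying in time, since $p,\Sigma\in L^{3/2}_{t,x}$ and $\mathcal Bu\in L^3_tW^{1,3}_x$. ∎

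The next lemma follows the compactness method of [L, DHW].

**Lemma 3.3.** *There are $\theta,\varepsilon_0>0$, depending only on $K,\nu,\mu$, with the following property. If $0<\varepsilon\le\varepsilon_0$, $E(1)\le\varepsilon^2$ and $\|F\|_\infty\le\varepsilon^2$, then $E(\rho)\le\theta^{-1}\varepsilon^2$ for all $\rho\le1$.*

*Proof.* By rescaling and iteration, it suffices to prove $E(\theta)\le\varepsilon^2$. Fix $\theta\le\frac14$, and suppose this fails for a sequence of solutions with $\varepsilon_k\to0$. Let $\bar Q_k$ be the mean of $Q_k$ over $P_1$. Set $v_k=u_k/\varepsilon_k$ and $G_k=(Q_k-\bar Q_k)/\varepsilon_k$.

The pairs $(v_k,\nabla G_k)$ are bounded in $L^\infty_tL^2_x\cap L^2_tH^1_x$ on $P_1$. Both $\partial_tG_k$ and $\Sigma_k/\varepsilon_k$ are bounded in $L^{5/3}(P_1)$. Along a subsequence, $Q_k$ tends a.e. to a constant $\bar Q$, $v_k\rightharpoonup v$, and $\nabla G_k\to\nabla G$ in $L^3(P_1)$ by the Aubin–Lions lemma. The limit solves
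$$
\operatorname{curl}\big(\partial_tv-\nu\Delta v-\operatorname{div}[\bar Q,\Delta G]\big)=0,\quad\operatorname{div}v=0,\quad\partial_tG=\mu\Delta G+[\Omega(v),\bar Q].
$$

Mollify this system in space, and test with $\mathcal Av$ and $-\operatorname{div}(\eta^2\nabla G)$. This gives (3.2) for $(v,\nabla G)$, without the cubic and $F$ terms. The coefficients are constant, so the same estimate holds for spatial derivatives. Its right side for a derivative is controlled by the energy of one order lower. Two applications bound $(v,\nabla G)$ in $L^\infty_tH^2_x$ on $P_{1/2}$. Hence $|v|+|\nabla G|\le C$ on $P_{1/2}$, with $C$ independent of $\theta$.

Now take $\eta\in C_c^\infty(B_1)$ equal to $1$ on $B_{3/4}$, and put $w_k=\operatorname{curl}\Gamma(\eta\operatorname{curl}v_k)$. These fields are bounded in $L^\infty_tL^2_x\cap L^2_tH^1_x$, and $\partial_tw_k$ is bounded in $L^{5/3}_tW^{-1,5/3}_x$. So a subsequence converges in $L^3(P_1)$ and in $C_tH^{-1}(B_1)$.

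The difference $v_k-w_k$ is harmonic in $B_{3/4}$, and hence bounded by $C$ on $P_{1/2}$. It follows that the limit of $w_k$ is also bounded by $C$ there. Then (3.3) gives
$$\limsup_k\varepsilon_k^{-2}E_k(\theta)\le C\theta^2.$$
This is a contradiction if $C\theta^2<1$. ∎

Call $x_0$ a *concentration point* if $\liminf_{\rho\to0}E((x_0,T),\rho)>0$. By (2.2), $\partial_tu\in L^{4/3}_tH^{-1}$. So $u\in C([0,T];H^{-1})$, which defines $u(T)$.

**Lemma 3.4.** *There is $\varepsilon_1=\varepsilon_1(K,\nu,\mu)>0$ such that every solution that blows up at $T$ has a point $x_0$ with $E((x_0,T),\rho)\ge\varepsilon_1$ for all small $\rho$.*

*Proof.* By Theorem 4(a), there are $q_j\to\infty$ and $t_j\to T$ with $\|u_{q_j}(t_j)\|_\infty>\delta_1\lambda_{q_j}$. We have
$$\|u_q\|_\infty\le C\lambda_q^{3/2}\sup_x\|u\|_{L^2(B_{1/\lambda_q}(x))}.$$
So there are points $z_j=(x_j,t_j)$ with $E(z_j,\lambda_{q_j}^{-1})\ge\kappa\delta_1^2$. Fix $\varepsilon\le\varepsilon_0$ with $\theta^{-1}\varepsilon^2<\kappa\delta_1^2$. By Lemma 3.3, for each small $\rho$ we have $E(z_j,\rho)>\varepsilon^2$ for all large $j$.

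Suppose $|x_j|\to\infty$ along a subsequence. We know that $V\in L^3(\mathbb R^3\times(0,T))$ and that $u([0,T])$ is compact in $H^{-1}$. So (3.3) gives $\limsup_jE(z_j,\rho)\le C'\rho^4$, a contradiction for small $\rho$.

We may therefore assume $x_j\to x_0$. Then $P_\rho(z_j)\subset P_{2\rho}(x_0,T)$ for large $j$, and $\varepsilon_1=\varepsilon^2/2$ works. ∎

## 4. Blow-up limits solve the Navier–Stokes equations

The key fact is that $|Q|^2$ is a subsolution, up to a negligible error. We apply Moser's method [Mo] to $\sup|Q|^2-|Q|^2$. This device comes from the theory of harmonic maps and diagonal elliptic systems (Hildebrandt–Widman; see [G]).

**Lemma 4.1.** *Let $(u_k,Q_k)$ solve (3.1) for $-4\le t<0$, with $\|u_k\|_{L^3(P_2)}\le C$ and $\|F_k\|_\infty\to0$. Suppose that $\sup_{P_\rho}|Q_k|^2$ tends to the same number $m_0$ for every $\rho\in(0,2]$. Then $|Q_k|^2\to m_0$ in $L^1(P_1)$, and $\nabla Q_k\to0$ in $L^2_{loc}(P_1)$.*

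*Proof.* Let $\mathcal L=\partial_t+u_k\cdot\nabla-\mu\Delta$. Since $[\Omega,Q]:Q=0$,
$$
\mathcal L|Q_k|^2=-2\mu|\nabla Q_k|^2+2F_k:Q_k. \tag{4.1}
$$
Choose positive $\epsilon_k\to0$ with $\epsilon_k\ge2K\|F_k\|_\infty+\big|\sup_{P_2}|Q_k|^2-m_0\big|$. Put
$$w_k=m_0-|Q_k|^2+\epsilon_k(t+6).$$
For large $k$ we have $\epsilon_k\le w_k\le K^2+1$ and $\mathcal Lw_k\ge0$ on $P_2$. Also $\inf_{P_\rho}w_k\to0$ for every $\rho$.

Suppose $w_k\not\to0$ in $L^1(P_1)$. Then there are $\beta,\tau\in(0,1)$ such that, along a subsequence, $w_k\ge\beta$ on a set $\mathcal G\subset B_1\times(-1,-\tau)$ of measure at least $\beta$. The set depends on $k$. The constants below may depend on $\beta,\tau$, but not on $k$.

The function $v=\log((K^2+1)/w_k)\ge0$ satisfies $\mathcal Lv+\mu|\nabla v|^2\le0$. Let $\eta\in C_c^\infty(B_2)$ be radially nonincreasing and equal to $1$ on $B_1$. Let $\bar v(t)$ be the mean of $v$ with weight $\eta^2$. Testing with $\eta^2$ gives
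$$
\bar v'+\kappa\int|\nabla v|^2\eta^2\le g(t):=C\Big(1+\int_{B_2}|u_k|^2\Big),\qquad\int_{-1}^0g\le C.
$$
Put $y=\bar v-\int_{-1}^tg-\log((K^2+1)/\beta)$. On the time slice $\mathcal G_t$ we have $\bar v-v\ge y$. The weighted Poincaré inequality $\int|v-\bar v|^2\eta^2\le C\int|\nabla v|^2\eta^2$ then gives
$$y'\le-\kappa|\mathcal G_t|\,y_+^2 .$$
Hence $y\le1/(\kappa\beta)$ for $t\ge-\tau$. So $\int_{B_1}v\le C$ for $-\tau\le t<0$.

Next let $s\ge1$ and $\rho<R\le\sqrt\tau$. Test $\mathcal Lv\le0$ with $v^{2s-1}$ times a squared cutoff, and use $\operatorname{div}u_k=0$. This gives
$$
\|v^s\|^2_{L^{10/3}(P_\rho)}\le\frac C{(R-\rho)^2}\iint_{P_R}(1+|u_k|)v^{2s}\le\frac C{(R-\rho)^2}\|v^s\|^2_{L^3(P_R)} .
$$
Since $10/3>3$, Moser iteration gives, for some $n$,
$$
\sup_{P_\rho}v\le\frac{C\|v\|_{L^3(P_R)}}{(R-\rho)^n}\le\frac12\sup_{P_R}v+\frac{C\|v\|_{L^1(P_R)}}{(R-\rho)^{3n}}.
$$
By the iteration lemma, $v\le C$ on $P_{\sqrt\tau/2}$. This contradicts $\inf_{P_{\sqrt\tau/2}}w_k\to0$.

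Thus $|Q_k|^2\to m_0$ in $L^s(P_1)$ for every $s<\infty$. For $\varphi\in C_c^\infty(P_1)$, (4.1) now gives
$$
2\mu\iint|\nabla Q_k|^2\varphi=\iint(|Q_k|^2-m_0)(\partial_t\varphi+u_k\cdot\nabla\varphi+\mu\Delta\varphi)+o(1)\to0.\qquad∎
$$

We now recall the Navier–Stokes facts that we use. Put
$$
\mathsf C(z,\rho)=\rho^{-2}\iint_{P_\rho(z)}|u|^3,\qquad\mathsf D(z,\rho)=\rho^{-2}\iint_{P_\rho(z)}|p-(p)_{B_\rho(x)}|^{3/2}.
$$
A point $z$ is *singular* if $u$ is unbounded on every $P_\rho(z)$. The following hold for suitable weak solutions [CKN, L, ESS, S].

**(N1)** $\mathsf D(z,\theta\rho)\le C\big(\theta\,\mathsf D(z,\rho)+\theta^{-2}\mathsf C(z,\rho)\big)$ for $0<\theta\le1$.

**(N2)** For each $M$ there are $\varepsilon(M),\theta(M)>0$ with the following property. If $\mathsf D(z,\rho)\le M$ and $\mathsf C(z,\rho)\le\varepsilon(M)$, then $|\nabla^ju|\le C_j(M)\rho^{-1-j}$ on $P_{\theta(M)\rho}(z)$ for all $j\ge0$. This is the usual $\varepsilon$-regularity theorem combined with (N1).

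**(N3)** The singular set has zero one-dimensional parabolic Hausdorff measure.

A *Type I ancient solution* is a suitable weak Navier–Stokes solution on $\mathbb R^3\times(-\infty,0)$ for which $E+\mathsf D$ is bounded over all $z\in\mathbb R^3\times(-\infty,0]$ and $\rho>0$. We use the representative that is weakly continuous in $L^2_{loc}$ on $(-\infty,0]$.

**Proposition 4.2.** *Let $(u_k,Q_k)$ be rescalings of smooth solutions of (1.1), defined for $-2k^2\le t<0$, with $|Q_k|\le K$ and $\|F_k\|_\infty\to0$. Suppose that, for some $M,\varepsilon>0$ and $m_0\ge0$:*

1. *$E_k(z,\rho)\le M$ for $z\in\mathbb R^3\times[-k^2,0]$ and $\rho\le k$;*
2. *$E_k(0,\rho)\ge\varepsilon$ for $\rho\le1$;*
3. *$\sup_{P_\rho}|Q_k|^2\to m_0$ for every $\rho>0$.*

*Then a subsequence of $u_k$ converges to a Type I ancient solution $u$ that is singular at the origin. For each $q$, $\Delta_qu_k\to\Delta_qu$ pointwise on $\mathbb R^3\times(-\infty,0]$. Moreover, $m_0=0$.*

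*Proof. Compactness.* Since $[Q,\Delta Q]$ is antisymmetric,
$$p_k=\Gamma\operatorname{div}\operatorname{div}(u_k\otimes u_k+\nabla Q_k\odot\nabla Q_k).$$
Let $\rho\le k/2$, and split the source into its parts inside and outside $B_{2\rho}(x)$. The inner part is controlled by the Calderón–Zygmund theorem. The outer part contributes an oscillation on $B_\rho(x)$ of at most
$$C\rho\int_{|y-x|>2\rho}|V_k|^2|y-x|^{-4}\,dy\le CM\rho^{-2}.$$
So $\mathsf D_k(z,\rho)\le C(M)$.

Normalize $p_k$ to have zero mean on $B_1$. Then $\partial_tu_k$ is bounded in $L^{3/2}_tW^{-1,3/2}_x$ on each $P_R$. Along a subsequence, for every $R$, we have $p_k\rightharpoonup p$ in $L^{3/2}(P_R)$ and
$$u_k\to u\quad\text{in }L^3(P_R)\cap C\big([-R^2,0];H^{-1}(B_R)\big).$$
With the uniformly local $L^2$ bound, this gives the pointwise convergence of the blocks.

*The limit equation.* Apply Lemma 4.1 at every scale, and use the $L^{10/3}$ bound. This gives $\nabla Q_k\to0$ in $L^3(P_R)$ for all $R$. The stress
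$$[Q_k,\Delta Q_k]=\partial_j[Q_k,\partial_jQ_k]$$
is bounded in $L^2(P_R)$, so it tends to zero weakly there. Hence $(u,p)$ solves the Navier–Stokes equations.

The right side of (3.4) tends to zero in distributions. Dropping $\mu|\nabla^2Q_k|^2$, we obtain the local energy inequality. The bounds on $E$ and $\mathsf D$ pass to the limit.

If $u$ were bounded near the origin, (3.3) would give $\limsup_kE_k(0,\theta)\le C'\theta^2$ for small $\theta$. This contradicts hypothesis 2.

*Vanishing of $m_0$.* The $Q_k$ are bounded in $W^{1,5/3}(P_R)$. So a subsequence converges a.e. to some $\bar Q(t)$, with $|\bar Q|^2=m_0$ and $\partial_t\bar Q=[\Omega(u),\bar Q]$. Convolve this identity with $\phi_\ell$ and let $\ell\to\infty$. Since $|\phi_\ell*\Omega(u)|\le C\ell^{-2}$, the matrix $\bar Q$ is constant and $[\Omega(u),\bar Q]=0$.

Suppose $\bar Q\ne0$. Being traceless, it has a simple eigenvalue, with unit eigenvector $e$. Then $\Omega(u)e$ is parallel to $e$, and so is zero by antisymmetry. Thus $\omega=\operatorname{curl}u$ is parallel to $e$, and $\operatorname{div}\omega=0$ gives $\partial_e\omega=0$.

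For each $s$, the field $u(\cdot+se,t)-u(\cdot,t)$ is therefore harmonic. Its squared $L^2$ norm on balls of radius $\rho$ is $O(\rho)$, so it vanishes. Hence $u$ depends on only two space variables.

By Ladyzhenskaya's two-dimensional inequality, $u$ is locally in $L^4$ of these two variables and time, up to $t=0$. With $B'_\rho$ denoting the disc, Hölder's inequality gives
$$\mathsf C(0,\rho)\le C\|u\|^3_{L^4(B'_\rho\times(-\rho^2,0))}\to0\quad\text{as }\rho\to0.$$
By (N2) the origin is not singular, a contradiction. ∎

**Proof of Theorem 3.** Lemma 3.4 provides a concentration point. Let $x_0$ be any such point. By (3.6) and Lemma 3.2, $E(z,\rho)$ is bounded for $z\in\mathbb R^3\times[T/2,T]$ and small $\rho$.

As $\rho\to0$, $\sup_{P_\rho(x_0,T)}|Q|^2$ decreases to a limit $m_0$. Rescale about $(x_0,T)$ along radii that tend to zero fast enough. Proposition 4.2 applies and gives $m_0=0$. ∎

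## 5. A rigidity result for the Navier–Stokes equations

We first note that, for bounded $u_q$ and an absolute constant $C_0$,
$$
\mathcal N_q(t;h)\le A\quad\Longrightarrow\quad\|\Theta_q(t)\|_\infty\le2h+C_0A^{1/r}. \tag{5.1}
$$
Indeed, let $\alpha=\|\Theta_q\|_\infty>2h$. By Bernstein's inequality, $\Theta_q\ge3\alpha/4$ on a ball of radius $\kappa/\lambda_q$. Hence $A\ge\kappa^3(\alpha/4)^r$.

We use Theorems 4.1 and 5.1 of [ESS] in the following form.

**(N4)** Suppose that $\omega,\nabla\omega,\nabla^2\omega,\partial_t\omega$ are bounded on $\mathcal O\times(t_0,t_1]$, and that $|\partial_t\omega-\Delta\omega|\le C(|\omega|+|\nabla\omega|)$ there.

- If $\mathcal O$ is a half-space and $\omega(t_1)=0$, then $\omega\equiv0$.
- If $\mathcal O=\mathbb R^3$ and $\omega=0$ on $B\times(t_0,t_1]$ for some ball $B$, then $\omega(t_1)=0$.

The next proposition is a perturbative form of the argument of [ESS]. Compare [AB], where smallness of the final profile is also used.

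**Proposition 5.1.** *There is $\delta_*=\delta_*(A,r)\in(0,1]$ such that a Type I ancient solution is not singular at the origin if*
$$
\sum_{q\in\mathbb Z}\mathcal N_q(t;\delta_*)\le A\quad\text{for all }t\le0,\qquad\sup_{q,x}\Theta_q(x,0)\le\delta_*. \tag{5.2}
$$

*Proof.* Replacing $u$ by $\nu^{-1}u(x,t/\nu)$, we may assume $\nu=1$.

The Type I bound gives $\|u_{\le q}\|_\infty=O(\lambda_q)$, so $u=\sum_qu_q$. By (5.1), (3.6) and Lemma 3.2, $E$ is bounded in terms of $A,r$ alone. Take the supremum over $z,\rho$ in (N1), with $\theta$ small. This gives $E+\mathsf D\le M$ with $M=M(A,r)$.

Suppose the proposition fails along a sequence $\delta_*\to0$. By (N2), each of the corresponding solutions has $\mathsf C(0,1)>\varepsilon(M)$. As in Proposition 4.2, a subsequence converges to a Type I ancient solution $u$. By strong convergence and Fatou's lemma,
$$
\mathsf C(0,1)\ge\varepsilon(M),\qquad u(\cdot,0)=0,\qquad\|u_q(t)\|_r^r\le A\lambda_q^{r-3}\quad\text{for all }q,t.
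$$

The bound on $E$ gives
$$\|u_{<-N}\|_{L^2(P_1(z))}+\|u_{>N}\|_{L^2(P_1(z))}\le C2^{-N}$$
for every $z$. The remaining blocks belong to $L^r(\mathbb R^3\times(-2,0))$. So $\|u\|_{L^2(P_1(x,t))}\to0$ as $|x|\to\infty$, uniformly for $t\in[-1,0]$. By the $L^{10/3}$ bound, $\mathsf C((x,t),1)\to0$ as well.

By (N2), there is $R$ such that $u$ and all its spatial derivatives are bounded on $\{|x|>R\}\times(-1,0]$. There the vorticity satisfies the hypotheses of (N4) and vanishes at $t=0$. Applying (N4) to half-spaces, we find that $\omega=0$ on this set.

The singular set in $\mathbb R^3\times(-1,0)$ is relatively closed and lies in $\{|x|\le R\}$. By (N2) and (N3), almost every $t\in(-1,0)$ has a neighbourhood in which $u$ and its spatial derivatives are bounded on all of $\mathbb R^3$. For such $t$, the second part of (N4) gives $\omega(t)=0$.

Then $u(t)$ is harmonic with $\int_{B_\rho(x)}|u(t)|^2\le M\rho$, so $u(t)=0$. This contradicts $\mathsf C(0,1)>0$. ∎

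## 6. Proof of Theorem 1

Set $\delta=\delta_*/3$ and $L=4\nu(2+C_0A^{1/r})$. By (H1) and (5.1), $\|\Theta_q\|_\infty\le2h_q+L/(4\nu)$. So, for $q\ge0$ and a.e. $t>T/2$,
$$
\|u_q(t)\|_\infty\ge\tfrac12L\lambda_q\quad\Longrightarrow\quad\lambda_q\|u_q(t)\|_\infty\le4\nu\lambda_q^2h_q(t). \tag{6.1}
$$
Choose $q_0\ge0$ such that $\nu\lambda_q^2\int_{T/2}^Th_q\le2\gamma$ for all $q\ge q_0$.

### Step 1. A critical bound at all times

*Claim. There is $\gamma_0=\gamma_0(L,K,\nu,\mu)>0$ such that, if $\gamma\le\gamma_0$, then $\sup_{t<T}\|u_q(t)\|_\infty\le L\lambda_q$ for all large $q$.*

For a dyadic number $\Lambda$, put
$$
\beta_q=\max\{\lambda_q,\Lambda^{3/2}\lambda_q^{-1/2}\},\qquad\Phi(t)=\sup_{q\in\mathbb Z}\frac{\|u_q(t)\|_\infty}{\beta_q}.
$$
Since $\beta_q\ge\Lambda$, the function $\Phi$ is continuous on $[0,T)$. Using (2.2), choose $\Lambda$ so large that:

- $\Phi\le L/2$ on $[0,T/2]$;
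- $\|u_q(t)\|_\infty\le L\beta_q/2$ for all $q<q_0$ and $t<T$;
- $\Lambda^{-2}\le T/2$ and $\Lambda^{-2}\|F\|_\infty\le1$.

It suffices to show that $\Phi<L$ on $[0,T)$. Suppose $t_1$ is the first time at which $\Phi=L$. We first prove that
$$
\frac d{dt}\|u_q\|_\infty\le C_*\lambda_q\beta_q^2\quad\text{a.e. on }(T/2,t_1),\qquad C_*=C_*(L,K,\nu,\mu). \tag{6.2}
$$

This estimate is scale invariant, so we rescale to $\Lambda=1$ while proving it. Write $U=u_{\le0}$ and $w=u-U$. For $t\le t_1$, summation over shells gives
$$
|U(x,t)-U(y,t)|\le CL|x-y|^{1/2},\qquad|\phi_\ell*w|\le CL/\ell .
$$

Fix $(x_*,t_*)$ in the time range of (6.2). Solve $\dot X=U(X,t)$ with $X(t_*)=x_*$. The functions
$$
\tilde u(y,t)=u(X(t)+y,t)-\dot X(t),\qquad\tilde Q(y,t)=Q(X(t)+y,t)
$$
solve (3.1) on $[t_*-1,t_*]$, with pressure $p(X+y,t)+\ddot X\cdot y$. They satisfy $|\phi_\ell*\tilde u|\le CL/\ell$ for $|y|\le1$ and $\ell\le1$.

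Apply Lemma 3.2 at all scales up to $1$. This gives $\int_{B_\rho(x_*)}(|w|^2+|\nabla Q|^2)\le C\rho$ at time $t_*$, for $\rho\le\frac12$. Since $x_*$ is arbitrary, a covering argument gives
$$
\frac1{|B_\rho|}\int_{B_\rho(x)}\big(|w|^2+|\nabla Q|^2\big)\le C(1+\rho^{-2})\quad\text{for all }x\text{ and }\rho>0. \tag{6.3}
$$

Let $\mathbb P$ be the Leray projector. The operator $\Delta_q\mathbb P\operatorname{div}$ has kernel $\mathcal K_q=\lambda_q^4\mathcal K(\lambda_q\cdot)$, where $\mathcal K$ is a Schwartz function. For any constant vector $\bar u$,
$$
\begin{aligned}
(\partial_t+\bar u\cdot\nabla-\nu\Delta)u_q={}&-\mathcal K_q*\big((u-\bar u)\otimes(u-\bar u)+\nabla Q\odot\nabla Q\big)\\
&+\partial_j\mathcal K_q*[Q,\partial_jQ].
\end{aligned}\tag{6.4}
$$

Fix a time at which the locally Lipschitz function $\|u_q\|_\infty$ is positive and differentiable. Evaluate (6.4) at a maximum point $x$ of $|u_q|$, with $\bar u=U(x,t)$, and take the product with $u_q/|u_q|$. The transport term vanishes, and the viscous term has the favourable sign. We have
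$$|u(y)-\bar u|\le CL|x-y|^{1/2}+|w(y)|.$$
So (6.3) gives
$$
\frac d{dt}\|u_q\|_\infty\le C\lambda_q(\lambda_q^{-1}+1+\lambda_q^2)+C\lambda_q^2(1+\lambda_q)\le C_*\max\{1,\lambda_q^3\}.
$$
This is (6.2).

Return to the original variables, and let $q\ge q_0$. Whenever $\|u_q\|_\infty>L\beta_q/2$, (6.1) and (6.2) give
$$
\frac d{dt}\|u_q\|_\infty\le\frac{2C_*}L\beta_q\lambda_q\|u_q\|_\infty\le\frac{8C_*}L\beta_q\,\nu\lambda_q^2h_q .
$$
Integrating, we obtain
$$\|u_q(t_1)\|_\infty\le\Big(\frac L2+\frac{16C_*\gamma}L\Big)\beta_q .$$
With $\gamma_0=L^2/(64C_*)$ this gives $\Phi(t_1)\le3L/4$, a contradiction. The claim follows.

### Step 2. Uniform bounds at small scales

Assume $\gamma\le\gamma_0$. By Step 1, (2.2) and (3.6), $|\phi_\ell*u|\le C'+CL/\ell$. For small $\ell$ this is at most $2CL/\ell$. By Lemma 3.2 there is $\rho_0>0$ such that
$$
E(z,\rho)\le M\quad\text{for }z\in\mathbb R^3\times[T/2,T],\ \rho\le\rho_0. \tag{6.5}
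$$
Then (6.4) with $\bar u=0$ gives
$$
\|\partial_tu_q\|_\infty\le M_1\lambda_q^3\quad\text{on }[T/2,T),\text{ for }\lambda_q\ge\rho_0^{-1}. \tag{6.6}
$$
The radius $\rho_0$ depends on the solution. The constants $M$ and $M_1$ depend only on $A,r,K,\nu,\mu$.

### Step 3. Removing $h_q$ on long windows of shells

Given $N$, put $\gamma^{(N)}=\min\{\gamma_0,\ \nu^2\delta^2/(4^{N+1}M_1)\}$. We claim that if $\gamma\le\gamma^{(N)}$, then for all large $j$,
$$
\sum_{q=j}^{j+N}\mathcal N_q(t;3\delta)\le A\quad\text{for every }t\in[3T/4,T]. \tag{6.7}
$$

Let $\tau=\nu\delta/(M_1\lambda_{j+N}^2)$ and $\mathcal I=(t-\tau,t)$. By (6.6), $|\Theta_q(x,t)-\Theta_q(x,s)|\le\delta$ for $s\in\mathcal I$ and $j\le q\le j+N$. Also
$$
\frac1\tau\int_{\mathcal I}\sum_{q=j}^{j+N}h_q\le\frac{3\gamma}{\nu\tau\lambda_j^2}=\frac{3\cdot4^NM_1\gamma}{\nu^2\delta}<\delta .
$$
So there is $s\in\mathcal I$ at which (H1) holds and $h_q(s)\le\delta$ for all these $q$. Then $\mathcal N_q(t;3\delta)\le\mathcal N_q(s;\delta+h_q(s))$, and (6.7) follows.

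### Step 4. Conclusion

Suppose that no $\gamma>0$ works. For each $k$, put $N_k=k(2k+1)$. There is then a solution with $|Q|\le K$ that satisfies (H1) and (H2) with $\gamma=\gamma^{(N_k)}$, and blows up at some time $T_k$. Let $z_k=(x_k,T_k)$ be the point given by Lemma 3.4, and let
$$m_k=\lim_{\rho\to0}\sup_{P_\rho(z_k)}|Q|^2 .$$

The window in (6.7) contains $k$ disjoint groups of $2k+1$ consecutive shells. At $t=T_k$, one of these groups contributes at most $A/k$. Let $q_k$ be its central index. Rescale the $k$-th solution about $z_k$ by the factor $2^{-q_k}$, and call the result $(u_k,Q_k)$.

We may take $j$, and hence $q_k$, as large as we like. So we can arrange that:

- the rescaled solution is defined for $t\ge-2k^2$, and $\|F_k\|_\infty\le1/k$;
- hypotheses 1 and 2 of Proposition 4.2 hold, with $M$ from (6.5) and $\varepsilon=\varepsilon_1$;
- $m_k\le\sup_{P_\rho}|Q_k|^2\le m_k+1/k$ for all $\rho\le k$;
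- for $u_k$, recalling that $3\delta=\delta_*$,
$$
\sum_{|q|\le k}\mathcal N_q(t;\delta_*)\le A\quad(-k^2\le t\le0),\qquad\sum_{|q|\le k}\mathcal N_q(0;\delta_*)\le\frac Ak .
$$

Pass to a subsequence along which $m_k$ converges. Proposition 4.2 yields a Type I ancient solution that is singular at the origin. By the pointwise convergence of the blocks and Fatou's lemma, it satisfies (5.2). This contradicts Proposition 5.1. ∎
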